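\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nop}{\mathsf{N}}
\newcommand{\heff}{h_{\mathrm{eff}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{{\sf Quantum Cosmological Backreactions to All Adiabatic Orders:}\\
{\sf Renormalisation and Error Bounds for the Deparametrised Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Space adiabatic perturbation theory describes the backreaction of a quantum field on a homogeneous quantum geometry by one effective Hamiltonian for each energy band of the field. For General Relativity with Gaussian dust and an inflaton, Schander and Thiemann computed these Hamiltonians formally, to second order in the adiabatic parameter $\ep$.

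We treat this model to all orders and without a mode cutoff. Its Weyl ordered Hamiltonian has no limit when the cutoff is removed, but one explicit counterterm produces a self-adjoint limit. Away from band crossings, every coefficient of every effective Hamiltonian is then finite, the odd ones vanish, and truncation at order $N$ reproduces the exact dynamics on the cosmological time scale with error $O(\ep^{N+1}(1+|t|))$. We give the complete second order term, which contains a pair exchange contribution that was missing, and prove that it remains valid through crossings. Below any fixed energy the theory is exactly unitarily equivalent to a finite matrix Hamiltonian for the geometry.

The statements about operators require that the background functions be made bounded outside an arbitrary compact region which avoids the singularity. The coefficients inside that region do not depend on how this is done.
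\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

In the series \cite{I,II,III,IV}, reviewed in \cite{Rev}, space adiabatic perturbation theory (SAPT) \cite{PST} was proposed as a systematic way to compute backreactions in quantum cosmology. The homogeneous geometry is the slow system and the inhomogeneous field modes are the fast one. An obstacle noticed in \cite{ST} is that the Fock representations belonging to different backgrounds are inequivalent. It is overcome by a canonical transformation, exact to second order in the inhomogeneities, of the kind introduced in \cite{CMM}. For an inflaton in a universe deparametrised by Gaussian dust, the outcome in \cite{III} is an effective Hamiltonian of second order in the adiabatic parameter $\ep$ whose mode sums converge. The same order is reached for the constrained theory in \cite{IV}. To our knowledge, nothing is known about these effective Hamiltonians beyond that order.

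Three questions remain open. The first is whether the mode sums converge at higher orders. There is reason for doubt: equation (31) of \cite{III} contains the divergent sum $\sum_k\omega_k^{-3}$, which is discarded there because its prefactor is of higher order in $\ep$. The second is whether the effective Hamiltonians approximate anything. As \cite{I} points out, the hypotheses of the space adiabatic theorem are not met and the expansion is formal. In fact the field Hamiltonian is not even defined on the vacuum of a background independent Fock representation \cite{EMT}. The third concerns the excited bands, which are assumed to be isolated but do cross.

In this paper we answer these questions for the model of \cite{III}.
\begin{enumerate}
\item The Weyl ordered Hamiltonian must be renormalised, and a single counterterm, given in closed form, does this non-perturbatively (Theorem \ref{t:ren}).
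\item With this counterterm the effective Hamiltonians are finite to all orders and even in $\ep$ (Theorem \ref{t:all}). They approximate the dynamics without cutoff to all orders (Theorem \ref{t:err}).
\item The complete second order term is \eqref{h2}. It obeys an error bound for every band, also through crossings (Theorem \ref{t:two}).
\item Below any fixed energy the field can be eliminated exactly, with no gap condition (Theorem \ref{t:exact}).
\end{enumerate}

The idea is to apply SAPT to the resolvent. The Hamilton symbol is unbounded and its domain moves with the background. We show that the resolvent of the field Hamiltonian is nevertheless holomorphic in the mass squared, uniformly in the cutoff. This follows from an estimate for a single oscillator, and it controls the mode sums of all orders at once.

Several of the tools come from earlier work. The order by order decoupling is that of \cite{PST,NS}. Reductions of molecular Hamiltonians to finite matrices of pseudodifferential operators, including the treatment of singular couplings by parameter dependent unitaries, are due to \cite{KMSW}. Adiabatic decoupling for a linearly coupled field with an ultraviolet form factor is proved in \cite{TT}. Quadratic Hamiltonians with a classical coupling constant and an infinite vacuum energy are well understood \cite{Der}, and removing a logarithmic self-energy from a coupled system goes back to Nelson \cite{Nel}. Holomorphy of the ground state of a quadratic Hamiltonian and of its energy was recently shown in \cite{IIMS} under trace class conditions, which a mass term violates. The asymptotic diagonalisation of \cite{EMT} improves the ultraviolet behaviour by further canonical transformations, truncated at quadratic order in the field. No further truncation is made here.

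Section two fixes the model and defines the counterterm. Section three carries out the scheme, and each construction ends with a statement of what it proves. Section four discusses the scope of the results.

\section{The Hamiltonian}

Space is a flat three-torus of side $L$. We expand the inhomogeneous field in real orthonormal modes (sines and cosines) with canonical pairs $(\phi_k,\pi_k)$, labelled by $k\in\frac{2\pi}{L}(\mathbb{Z}^3\setminus\{0\})$. The lowest wave number is $k_1=2\pi/L$. The geometry is described by $z=(b,p)$, where $p=L^3p_b$ in the notation of \cite{III}, so that $[\hat b,\hat p]=i\ep$. The Hamilton symbol of \cite{III} is
\begin{equation}\label{symbol}
h=E+f\,K(m),\qquad K(m)=\sum_kK_k(m),\qquad
K_k(m)=\tfrac12\big(\pi_k^2+\omega_k^2\phi_k^2-\omega_k\big),
\end{equation}
with $\omega_k=\sqrt{k^2+m}$ and
\begin{equation}\label{cosmo}
E=L^3\Big(-\frac{\Sigma\,p_b^2}{12\,b^2}+\Lambda\Sigma^3\Big),\qquad f=\frac1\Sigma,\qquad m=\mu^2b^2,\qquad
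\Sigma=\sqrt{b^2+\sigma^2p_b^2/b^2}.
\end{equation}
Here $\Sigma$ is the scale factor, $m$ is the mass \emph{squared}, and $\mu>0$, $\sigma$ and $\Lambda$ are constants. The evolution is $e^{-itH}$, so the geometry changes over times $t\sim1/\ep$.

The functions \eqref{cosmo} are singular at $b=0$ and unbounded, and some prescription is needed before they define operators. We work under the following assumption.
\begin{quote}
(A) The functions $E,f,m$ on $\R^2$ are real, smooth and bounded together with all derivatives. Moreover $\inf f>0$ and $\inf m>-k_1^2$.
\end{quote}
On any compact subset of $\{b\neq0\}$ the functions \eqref{cosmo} agree with functions obeying (A), with $m$ still depending only on $b$. If these are chosen smoothly in $\sigma^2$, the estimates below are locally uniform in $\sigma$. One may therefore keep $\sigma$ fixed or tie it to $\ep$. We fix a compact interval $I\subset(-k_1^2,\infty)$ whose interior contains the closure of the range of $m$.

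The Hilbert space is $L^2(\R)\otimes\Fo$, where $\Fo$ is the Fock space of $a_k=(|k|\phi_k+i\pi_k)/\sqrt{2|k|}$. We introduce a mode cutoff $\kappa$ by
\[
K_\kappa(m)=\sum_{|k|\le\kappa}K_k(m)+\sum_{|k|>\kappa}K_k(0),\qquad h_\kappa=E+fK_\kappa(m).
\]
The occupation numbers above the cutoff are conserved, and on their vacuum this is the model with finitely many modes. Collecting powers of $m$ gives
\begin{equation}\label{split}
K_\kappa(m)=K(0)+mV_\kappa+\ell_\kappa m^2-e_\kappa(m),
\end{equation}
where, with all sums over $|k|\le\kappa$,
\[
V_\kappa=\frac12\sum\Big(\phi_k^2-\frac1{2|k|}\Big),\quad
\ell_\kappa=\frac1{16}\sum\frac1{|k|^3},\quad
e_\kappa(m)=\frac12\sum\Big(\omega_k-|k|-\frac m{2|k|}+\frac{m^2}{8|k|^3}\Big).
\]
The constant $\ell_\kappa$ diverges like $\frac{L^3}{32\pi^2}\ln\kappa$. The summand of $e_\kappa$ is $O(|k|^{-5})$, so $e_\kappa=e_\infty+O(\kappa^{-2})$ locally uniformly for complex $m$ with $\Re m>-k_1^2$.

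A hat denotes Weyl quantisation in $z$. By \eqref{split},
\begin{equation}\label{weyl}
\hat h_\kappa=\hat E+\hat fK(0)+\widehat{fm}\,V_\kappa+\ell_\kappa\widehat{fm^2}-\widehat{fe_\kappa(m)}
\end{equation}
on $L^2(\R;\mathcal D)$, where $\mathcal D$ is the domain of $K(0)$ with its graph norm. The renormalised Hamiltonian will be the limit of
\begin{equation}\label{ct}
H_\kappa=\hat h_\kappa-\ell_\kappa\,\Xi,\qquad
\Xi=\widehat{fm^2}-\widehat{fm}\;\hat f^{-1}\,\widehat{fm}.
\end{equation}
The counterterm $\Xi$ acts on the geometry alone and would vanish if the geometry were classical.

\section{Space Adiabatic Perturbation Scheme}

\subsection{Parameter-Dependent Harmonic Oscillators}

Let $k_1<k_2<\dots$ be the values of $|k|$. The modes with $|k|=k_s$ form the shell $s$. It has multiplicity $d_s\ge6$, frequency $\omega_s$, number operator $\Nop_s$ and pair operator $B_s=\sum_{|k|=k_s}a_k^2$, with $[B_s,B_s^*]=4\Nop_s+2d_s$. For $m\in I$,
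\begin{equation}\label{bog}
K_\kappa(m)=U_\kappa\Omega_\kappa U_\kappa^*,\qquad U_\kappa=e^{J_\kappa},\qquad
J_\kappa=\frac14\sum_{k_s\le\kappa}\ln\frac{\omega_s}{k_s}\,(B_s-B_s^*),
\end{equation}
where $\Omega_\kappa=\sum_{k_s\le\kappa}\omega_s\Nop_s+\sum_{k_s>\kappa}k_s\Nop_s$.

With $\Nop=\sum_s\Nop_s$ we have the standard estimate
\[
\Big\|\sum_kx_k(a_k^2-a_k^{*2})\psi\Big\|\le2\|x\|_{\ell^2}\|(\Nop+2)\psi\|.
\]
The coefficients in $J_\kappa$ and their $m$-derivatives are $O(k^{-2})$, hence square summable. Thus \eqref{bog} also makes sense for $\kappa=\infty$, where it defines $K(m)=K_\infty(m)$. Since $U_\infty=U_\kappa e^{J_\infty-J_\kappa}$,
\begin{equation}\label{Uconv}
\|(U_\infty-U_\kappa)(\Nop+2)^{-1}\|\le C\kappa^{-1/2}.
\end{equation}
The operators $J_\kappa(m)$ commute for different $m$. So $\partial_m^jU_\kappa$ equals $U_\kappa$ times a polynomial in derivatives of $J_\kappa$. For a vector $\psi$ with finitely many particles, $U_\kappa\psi$ therefore converges to $U_\infty\psi$ with all $m$-derivatives, uniformly on $I$.

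A \emph{band} is a sequence $n=(n_s)$ of shell occupation numbers, finitely many of them non-zero. Let $\Fo_n$ be the finite dimensional subspace on which $\Nop_s=n_s$, and let $\iota_n$ be its inclusion in $\Fo$. The band energy is
\[
E_n=E+f\lambda_n(m),\qquad\lambda_n=\sum_sn_s\omega_s .
\]
The $\omega_s$ have different branch points, so different bands give different analytic functions $\lambda_n$. Only finitely many bands come below any given energy. Hence band $n$ meets other bands at finitely many values of $m\in I$. We write $\Gamma_n$ for the open set of $z$ at which $m(z)$ is none of these values. The vacuum band meets no other band, but excited bands do. For example, four quanta with $k^2=k_1^2$ and two quanta with $k^2=5k_1^2$ have equal energy at $m=k_1^2/3$.

We now let $m$ be complex. The operators are then defined by their closed sectorial forms \cite{Kato}. The numerical range alone bounds $\|e^{-tK_k(m)}\|$ by $\exp(Ct|k|^{-3})$, and the product of these bounds diverges. The following estimate is summable.

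\begin{lemma}\label{l:osc}
Let $D_\delta=\frac12\big(-\partial_x^2+(1+\delta)x^2-\sqrt{1+\delta}\big)$ on $L^2(\R)$. There are $\delta_0,C>0$ such that $\|e^{-tD_\delta}\|\le1+C|\delta|^2$ for all $t\ge0$ and all complex $|\delta|\le\delta_0$.
\end{lemma}

\begin{proof}
Let $\psi_t=e^{-tD_\delta}\psi$ with $\|\psi\|=1$, and put $\eta(t)=\|\psi_t\|^2$. The real part of $D_\delta$ is $D_{\Re\delta}-\gamma$, where
\[
\gamma=\tfrac12\big(\Re\sqrt{1+\delta}-\sqrt{1+\Re\delta}\big)=O(|\delta|^2).
\]
Let $P_0$ project onto the ground state of $D_{\Re\delta}$, whose gap is $\omega=\sqrt{1+\Re\delta}$. Then
\[
\dot\eta\le2\gamma\eta-2\omega\|(1-P_0)\psi_t\|^2 .
\]
The Gaussian $\exp(-\frac12\sqrt{1+\bar\delta}\,x^2)$ is a null vector of $D_\delta^*$. If $P_1$ is the orthogonal projector onto it, $P_1\psi_t$ is constant and $\|P_1-P_0\|\le C_1|\delta|$. Therefore
\[
\eta-1\le\|(1-P_1)\psi_t\|^2\le2\|(1-P_0)\psi_t\|^2+2C_1^2|\delta|^2\eta .
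\]
Combining the two inequalities gives $\dot\eta\le\omega\,[1-(1-C_2|\delta|^2)\eta]$. As $\eta(0)=1$, it follows that $\eta\le(1-C_2|\delta|^2)^{-1}$ for all $t$.
\end{proof}

Let $\mathcal O\supset I$ be a bounded open rectangle whose closure lies in $\{\Re m>-k_1^2\}$. By scaling, $K_k(m)$ is unitarily equivalent to $|k|D_{m/k^2}$. Lemma \ref{l:osc} applies on $\mathcal O$ to all but finitely many modes. For the others we use $\Re K_k(m)\ge-|\omega_k|/2$. The semigroup is a tensor product over the modes, so
\begin{equation}\label{semi}
\|e^{-tK_\kappa(m)}\|\le e^{c_1t}\prod_k\Big(1+\frac{C|m|^2}{k^4}\Big)\le C'e^{c_1t},
\qquad m\in\mathcal O,\ \kappa<\infty,
\end{equation}
with $c_1\ge0$ and $C'$ independent of $\kappa$. Put $\beta=c_1+1$ and $G_\kappa(m)=(K_\kappa(m)+\beta)^{-1}$. The Laplace transform of \eqref{semi} gives $\|G_\kappa\|\le C'$ on $\mathcal O$. Each $G_\kappa$ is holomorphic there, because the forms of $K_\kappa(m)$ have a fixed domain and are holomorphic in $m$ (a family of type (B) \cite{Kato}).

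For real $m\in I$ we have $G_\kappa=U_\kappa(\Omega_\kappa+\beta)^{-1}U_\kappa^*$, and $(\Nop+2)(\Omega_\kappa+\beta)^{-1}$ is uniformly bounded. The resolvents of $\Omega_\kappa$ and $\Omega_\infty$ differ only on states with a quantum above the cutoff, where both are $O(1/\kappa)$. With \eqref{Uconv} and Vitali's theorem we obtain:

\begin{lemma}\label{l:hol}
$G_\infty(m)=(K(m)+\beta)^{-1}$ extends from $I$ to a bounded holomorphic function on $\mathcal O$. As $\kappa\to\infty$, $G_\kappa\to G_\infty$ in norm, locally uniformly on $\mathcal O$. On $I$ the difference is $O(\kappa^{-1/2})$.
\end{lemma}

\subsection{Structural Ingredients}

We need the Weyl calculus only for bounded symbols. Let $\Sy$ be the space of smooth functions on $\R^2$, with values in the bounded operators between two Hilbert spaces, all of whose derivatives are bounded. Call a family $A$ of operators, defined for small $\ep$, \emph{admissible} if there are $a_j\in\Sy$ with
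\[
\Big\|A-\sum_{j\le N}\ep^j\hat a_j\Big\|\le C_N\ep^{N+1}\quad\text{for all }N.
\]
The formal series $a=\sum_j\ep^ja_j$ is unique, as one sees by testing on coherent states. We call it the symbol of $A$, and $a_0$ the principal symbol. The following facts are standard \cite{DS,PST}.
\begin{enumerate}
\item[(C1)] $\|\hat a\|$ is bounded by finitely many seminorms of $a\in\Sy$. Adjoints and products of admissible families are admissible. The symbol of a product is the Moyal product
\[
a\star a'=a\,\exp\Big(\tfrac{i\ep}2\big(\overleftarrow\partial_{\!b}\overrightarrow\partial_{\!p}-\overleftarrow\partial_{\!p}\overrightarrow\partial_{\!b}\big)\Big)a' .
\]
\item[(C2)] If $a_0(z)$ has a uniformly bounded inverse, $A$ is invertible for small $\ep$. The inverse is admissible and its symbol is the Moyal inverse $a^{\star-1}$.
\item[(C3)] If $A$ is self-adjoint and $\varphi$ is smooth, $\varphi(A)$ is admissible with principal symbol $\varphi(a_0)$.
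\item[(C4)] Let $a$ be a real scalar polynomial in $\ep$ with coefficients in $\Sy$, let $\Phi_\tau$ be the Hamiltonian flow of $a_0$, and let $\chi\in C_c^\infty(\R^2)$. Then $e^{-i\tau\hat a/\ep}\hat\chi\,e^{i\tau\hat a/\ep}$ is admissible, uniformly for bounded $\tau$. All its coefficients are supported in $\Phi_\tau(\operatorname{supp}\chi)$.
\end{enumerate}
For operator valued symbols, (C2) follows as usual from the parametrix and a Neumann series, and (C3) from inserting the parametrix in the Helffer--Sj\"ostrand formula. The constants in (C1) and (C2) depend on finitely many bounds for the data. These two operations therefore preserve both uniformity in a parameter and convergence of the coefficients in $\Sy$. From now on $\ep$ is small, with a threshold independent of $\kappa$.

\subsection{Construction of the Renormalised Hamiltonian}

Our aim is to remove the cutoff in \eqref{ct} and to show that the resolvent is admissible. By (C2) and (C3), $\hat f$ is strictly positive, and
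\[
F=\hat f^{1/2},\qquad M=F^{-1}\,\widehat{fm}\,F^{-1}
\]
are self-adjoint and admissible. The principal symbol of $M$ is $m$, so by (C2) its spectrum lies in $I$. We can therefore define $K_\kappa(M)\ge0$ for all $\kappa\le\infty$, as a direct integral over the spectrum of $M$. For finite $\kappa$ its domain is $L^2(\R;\mathcal D)$, and \eqref{split} gives
\[
FK_\kappa(M)F=\hat fK(0)+\widehat{fm}\,V_\kappa+\ell_\kappa\,\widehat{fm}\,\hat f^{-1}\widehat{fm}-Fe_\kappa(M)F .
\]
Comparison with \eqref{weyl} and \eqref{ct} yields the exact identity
\begin{equation}\label{exact}
H_\kappa=FK_\kappa(M)F+Y_\kappa,\qquad Y_\kappa=\hat E+Fe_\kappa(M)F-\widehat{fe_\kappa(m)} .
\end{equation}
The right hand side contains no divergent constant. We use it to define $H=H_\infty$, which is self-adjoint and bounded below because $F$, $F^{-1}$ and $Y_\infty$ are bounded.

For a contour in $\mathcal O$ around $I$, Lemma \ref{l:hol} gives
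\begin{equation}\label{cauchy}
G_\kappa(M)=\frac1{2\pi i}\oint(\zeta-M)^{-1}\otimes G_\kappa(\zeta)\,d\zeta,\qquad\kappa\le\infty .
\end{equation}
The first factor is admissible uniformly on the contour, by (C2). The second depends on neither $z$ nor $\ep$. Hence $G_\kappa(M)$ is admissible uniformly in $\kappa$, its principal symbol is $G_\kappa(m)$, and its coefficients converge in $\Sy$. The same argument applies to $e_\kappa(M)$, and so to $Y_\kappa$, whose principal symbol is $E$.

Choose $c$ with $E+c\ge1$ and $Y_\kappa+c\ge1$ for all $\kappa$. Put $T_\kappa=F^{-1}G_\kappa(M)F^{-1}$ and $Z_\kappa=Y_\kappa+c-\beta\hat f$. Then $H_\kappa+c=T_\kappa^{-1}+Z_\kappa$, so
\begin{equation}\label{res}
R_\kappa:=(H_\kappa+c)^{-1}=T_\kappa(1+Z_\kappa T_\kappa)^{-1},\qquad(1+Z_\kappa T_\kappa)^{-1}=1-Z_\kappa R_\kappa .
\end{equation}
In the same way, the principal symbol of $1+Z_\kappa T_\kappa$ has the uniformly bounded inverse $1-(E+c-\beta f)(h_\kappa+c)^{-1}$. By (C1) and (C2), $R_\kappa$ is uniformly admissible and its coefficients converge. Also $T_\kappa-T_\infty=O(\kappa^{-1/2})$ and $Z_\kappa-Z_\infty=O(\kappa^{-2})$, so \eqref{res} gives $R_\kappa-R_\infty=O(\kappa^{-1/2})$.

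It remains to see that the counterterm is needed. Suppose that $\hat h_\kappa-c_\kappa$ converges to a self-adjoint operator in the strong resolvent sense, for some real constants $c_\kappa$. The unitary groups then converge strongly, uniformly on bounded time intervals. Since $\ell_\kappa\to\infty$, we get $e^{-it(\hat h_\kappa-c_\kappa)/\ell_\kappa}\to1$. For the same reason $e^{-itH_\kappa/\ell_\kappa}\to1$. As $\hat h_\kappa/\ell_\kappa=H_\kappa/\ell_\kappa+\Xi$ with $\Xi$ bounded, the Dyson series gives $e^{-it\hat h_\kappa/\ell_\kappa}\to e^{-it\Xi}$. So $e^{-it\Xi}$ is a multiple of the identity for every $t$, and then so is $\Xi$.

\begin{theorem}\label{t:ren}
Assume \emph{(A)}.
\begin{enumerate}
\item[(a)] $H_\kappa$ converges to a self-adjoint operator $H$, with $\|(H_\kappa+c)^{-1}-(H+c)^{-1}\|\le C\kappa^{-1/2}$ uniformly in $\ep$.
\item[(b)] $R_\kappa$ is admissible uniformly in $\kappa\le\infty$, with principal symbol $(h_\kappa+c)^{-1}$. Each coefficient of its symbol converges in $\Sy$ to that of $R_\infty$.
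\item[(c)] Unless $\Xi$ is a multiple of the identity, no subtraction of constants makes $\hat h_\kappa$ converge to a self-adjoint operator in the strong resolvent sense.
\end{enumerate}
\end{theorem}

Let us compute the symbol $\xi$ of $\Xi$ when $m=m(b)$. Write $y=\frac{i\ep}2\partial_p$ and $m_\pm=m(b\pm y)$, so that $m\star a=m_+a$ and $a\star m=m_-a$. With $q=(m_+-m)f$ we have $fm=m\star f-q=f\star m-q^*$. Inserting these two expressions in \eqref{ct} gives
\begin{equation}\label{xi}
\xi=(m_+-m)(m_--m)f-q\star f^{\star-1}\star q^*
=\frac{\ep^2m'^2}4\Big(f_{pp}-\frac{f_p^2}f\Big)+O(\ep^3),
\end{equation}
where $m'=\partial_bm$ and a subscript $p$ denotes a derivative. For the functions \eqref{cosmo},
\[
\xi_2=-\frac{\sigma^2\mu^4b^2}{L^6\Sigma^5}\Big(1-\frac{\sigma^2p_b^2}{b^4}\Big).
\]
This is not constant if $\sigma\neq0$, so part (c) applies for small $\ep$. It also applies if $\sigma=\sigma_1\ep$ with $\sigma_1\ne0$. Indeed, all coefficients of $\xi$ are smooth in $\sigma^2$ and vanish at $\sigma=0$, so that $\xi=-\ep^4\sigma_1^2\mu^4L^{-6}|b|^{-3}+O(\ep^5)$. With this counting the divergence first appears at fourth order.

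\subsection{Construction of the Moyal Projector and Unitary}

Fix a band $n$. We take $\kappa$ so large that $\kappa>1+\max_I\lambda_n$ and that $n$, together with every band meeting it, has no quanta above the cutoff.

The Moyal unitary $u$ of SAPT enters the effective Hamiltonian only through $w=u^*\iota_n$, and the Moyal projector is $w\star w^*$. For finite $\kappa$ the scheme thus asks for formal series $w=\sum_j\ep^jw_j$ and $\heff=\sum_j\ep^jh_{n,j}$ on $\Gamma_n$, with $w_j(z):\Fo_n\to\mathcal D$ and $h_{n,j}(z):\Fo_n\to\Fo_n$, such that
\begin{enumerate}
\item[1)] $(h_\kappa-\ell_\kappa\xi)\star w=w\star\heff$,
\item[2)] $w^*\star w=1$,
\item[3)] $w_0=U_\kappa(m)\iota_n$, and $w_0^*w_j$ is Hermitian for $j\ge1$.
\end{enumerate}
The last condition fixes the freedom to multiply $w$ from the right by a Moyal unitary.

Let $r$ be the symbol of $R_\kappa$. For finite $\kappa$, apply (C2) to $H_\kappa+c$ as a map from $L^2(\R;\mathcal D)$ to $L^2(\R;\Fo)$. This shows that $r$ is the Moyal inverse of $h_\kappa-\ell_\kappa\xi+c$, with coefficients that map into $\mathcal D$. With $\rho=(\heff+c)^{\star-1}$, condition 1) is therefore equivalent to
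\begin{enumerate}
\item[1$'$)] $r\star w=w\star\rho$.
\end{enumerate}
This form makes sense for $\kappa=\infty$ as well, with $w_j(z):\Fo_n\to\Fo$.

At order zero it gives $\rho_0=(E_n+c)^{-1}$. Let $w_<$ and $\rho_<$ be the sums of the terms of order less than $j$, and let $[\,\cdot\,]_j$ denote the coefficient of $\ep^j$. At order $j\ge1$, conditions 1$'$) and 2) read
\begin{align*}
(r_0-\rho_0)w_j-w_0\rho_j&=X_j:=[w_<\star\rho_<-r\star w_<]_j,\\
w_0^*w_j+w_j^*w_0&=X_j':=-[w_<^*\star w_<]_j .
\end{align*}
Here $X_j'$ is Hermitian. On $\Gamma_n$ the number $\rho_0$ is an isolated eigenvalue of $r_0$, with eigenprojector $P=w_0w_0^*$. Together with 3), the two equations have the unique solution
\begin{equation}\label{rec}
\rho_j=-w_0^*X_j,\qquad w_j=\tfrac12w_0X_j'+\mathcal RX_j,\qquad\mathcal R=(r_0-\rho_0+P)^{-1}(1-P).
\end{equation}
Since $\rho=w^*\star r\star w$, both $\rho$ and $\heff$ are Hermitian.

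As $\kappa\to\infty$, the $r_j$ converge in $\Sy$ by Theorem \ref{t:ren}, and $w_0$ does so by Section 3.1. Hence $\mathcal R$ converges with all derivatives, locally uniformly on $\Gamma_n$. Each step of \eqref{rec} involves finitely many products and derivatives. By induction, all $w_j$, $\rho_j$ and $h_{n,j}$ converge in the same sense to their values at $\kappa=\infty$.

Uniqueness has two further consequences, which we derive at finite $\kappa$ and which pass to the limit. First, $K_\kappa$ and $U_\kappa$ commute with the group $\prod_sO(d_s)$ that rotates the modes within each shell. So $\heff$ commutes with it too. By the decomposition of polynomials into spherical harmonics,
\[
\Fo_n=\bigoplus_l\Fo_{n,l},\qquad l_s\in\{n_s,n_s-2,\dots\},\quad l_s\ge0,
\]
is a sum of pairwise inequivalent irreducible representations. By Schur's lemma, $h_{n,j}$ is a real number on each $\Fo_{n,l}$.

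Second, consider the map $\sum\ep^ja_j\mapsto\sum(-\ep)^j\bar a_j$, where the bar is complex conjugation in the occupation number basis. It respects the Moyal product, which contains $\ep$ only through $i\ep$. It fixes $h_\kappa$, $\xi$ and $w_0$, and hence $\heff$. The spaces $\Fo_{n,l}$ are invariant under conjugation, so for odd $j$ the real numbers just found are also imaginary.

\begin{theorem}\label{t:all}
For every band $n$ and every order $j$, the coefficients $w_j$ and $h_{n,j}$ of the renormalised scheme converge as the cutoff is removed, with all derivatives and locally uniformly on $\Gamma_n$. The limits are given by \eqref{rec} at $\kappa=\infty$. On each $\Fo_{n,l}$, $h_{n,j}$ is a real scalar function, and it vanishes for odd $j$.
\end{theorem}

The coefficients at $z$ depend only on the derivatives of $E,f,m$ at $z$. Theorem \ref{t:all} therefore applies to the unmodified functions \eqref{cosmo} wherever $b\neq0$ and the band is isolated.

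\subsection{Construction of the Effective Hamiltonian}

We now set $\kappa=\infty$ and compare the truncated series with the exact dynamics. Let $\chi\in C_c^\infty(\Gamma_n)$ describe the phase space region in which the geometry is prepared. Suppose that the flow $\Phi_\tau$ of $E_n$ keeps $\operatorname{supp}\chi$ inside $\Gamma_n$ for $|\tau|\le\tau_0$. Choose a real $\vartheta\in C_c^\infty(\Gamma_n)$ equal to one near the region swept out, and put
\[
w^{(N)}=w_0+\vartheta\sum_{j=1}^N\ep^jw_j,\qquad h^{(N)}=E_n+\vartheta\sum_{j=1}^N\ep^jh_{n,j}.
\]
Denote their Weyl quantisations by $W_N$ and $H^{(N)}$. Both are bounded, and $H^{(N)}$ is self-adjoint. Define
\[
\Delta=R_\infty W_N(H^{(N)}+c)-W_N,\qquad\Delta'=\Delta\,(H^{(N)}+c).
\]
The operator $W'=W_N+\Delta$ maps into the domain of $H$ and satisfies $HW'-W'H^{(N)}=-\Delta'$. Duhamel's formula for $W'$ gives
\begin{multline}\label{duh}
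\big\|\big(e^{-itH}W_N-W_Ne^{-itH^{(N)}}\big)\hat\chi\big\|\\
\le\|\Delta\hat\chi\|+\|\Delta e^{-itH^{(N)}}\hat\chi\|+|t|\sup_{|t'|\le|t|}\|\Delta'e^{-it'H^{(N)}}\hat\chi\| .
\end{multline}
By Theorem \ref{t:ren}, $\Delta$ and $\Delta'$ are admissible. By 1$'$), their symbols vanish through order $N$ near the swept region. By Theorem \ref{t:all}, $H^{(N)}$ is a direct sum of scalar operators with principal symbol $E_n$, so (C4) applies. With (C1), the three norms on the right of \eqref{duh} are $O(\ep^{N+1})$ for $|t|\le\tau_0/\ep$.

If the band meets no other band on $I$, all coefficients lie in $\Sy$ and we may take $\vartheta=1$. Then $\Delta=O(\ep^{N+1})$ in norm, and (C4) is not needed.

\begin{theorem}\label{t:err}
For every $N$ and $|t|\le\tau_0/\ep$,
\begin{equation}\label{err}
\big\|\big(e^{-itH}W_N-W_Ne^{-itH^{(N)}}\big)\hat\chi\big\|\le C_N\,\ep^{N+1}(1+|t|).
\end{equation}
By condition 2), also $(W_N^*W_N-1)\hat\chi=O(\ep^{N+1})$. For a band without crossings on $I$, in particular the vacuum band, these bounds hold with $\chi=\vartheta=1$ and for all $t\in\R$.
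\end{theorem}

Suppose two choices of $E,f,m$ agree near the swept region. Their symbols $w^{(N)}$ and $h^{(N)}$ agree there too. By (C4) and Duhamel's formula, the two versions of $W_Ne^{-itH^{(N)}}\hat\chi$ differ by $O(\ep^\infty)$ for $|t|\le\tau_0/\ep$. Since $N$ is arbitrary, the exact evolution of these states is independent, to all orders, of how \eqref{cosmo} was modified.

\subsection{Construction of the Second Order Term}

Let $m=m(b)$, as in \eqref{cosmo}. We calculate at finite $\kappa$, with sums over the shells below the cutoff, and drop the indices on $U_\kappa$, $J_\kappa$ and $\iota_n$. Since $U$ depends only on $b$, it is a Moyal unitary. Put
\[
h^d=E+f\Omega_\kappa,\qquad A=\partial_bJ=\sum_sg_s(B_s-B_s^*),\qquad g_s=\frac{m'}{8\omega_s^2}.
\]
With $y=\frac{i\ep}2\partial_p$ acting on $h^d$,
\[
U^*\star h_\kappa\star U=e^{J(b)-J(b+y)}\,h^d\,e^{J(b-y)-J(b)}=h^d+\ep\tilde h_1+\ep^2\tilde h_2+\dots,
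\]
where
\[
\tilde h_1=-\tfrac i2(Ah^d_p+h^d_pA),\qquad
\tilde h_2=-\tfrac18\big(A^2h^d_{pp}+2Ah^d_{pp}A+h^d_{pp}A^2+[h^d_{pp},\partial_bA]\big).
\]
Write $w=U\star(\iota+\ep v_1+\ep^2v_2+\dots)$. The operators $B_s^*$ and $B_s$ change the energy by $2f\omega_s$ and $-2f\omega_s$. At first order, conditions 1) to 3) give $h_{n,1}=0$, $\iota^*v_1=0$ and
\begin{equation}\label{v1}
v_1=-i\sum_s\frac{g_s}{2f\omega_s}\Big[(E_{n,p}-f_p\omega_s)B_s+(E_{n,p}+f_p\omega_s)B_s^*\Big]\iota .
\end{equation}
With $\{a,a'\}=a_ba'_p-a_pa'_b$, condition 1) at second order is
\begin{equation}\label{v2}
(h^d-E_n)v_2+\tilde h_1v_1+(\tilde h_2-\ell_\kappa\xi_2)\iota+\tfrac i2\{h^d,v_1\}-\tfrac i2\{v_1,E_n\}=\iota h_{n,2}.
\end{equation}
Apply $\iota^*$. The first term and both brackets drop out, because $h^d$ preserves each band and $\iota^*v_1=0$. Writing $\nu_s^+=B_sB_s^*$ and $\nu_s^-=B_s^*B_s$ on $\Fo_n$, we find
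\[
h_{n,2}=\sum_sg_s^2\sum_\pm\nu_s^\pm\Big[\frac{E_{n,pp}\pm f_{pp}\omega_s}2\mp\frac{(E_{n,p}\pm f_p\omega_s)^2}{2f\omega_s}\Big]-\ell_\kappa\xi_2 .
\]
The first term in the bracket comes from $\tilde h_2$ and the second from $\tilde h_1v_1$. Now $\nu_s^+-\nu_s^-=2(2n_s+d_s)$ and $\nu_s^++\nu_s^-=2Q_s$, where
\begin{equation}\label{Q}
Q_s=B_s^*B_s+2n_s+d_s=(n_s-l_s)(n_s+l_s+d_s-2)+2n_s+d_s\quad\text{on }\Fo_{n,l}.
\end{equation}
The last equality follows from $[B_s,B_s^*]=4\Nop_s+2d_s$, since $\Fo_{n,l}$ is obtained by applying $(B_s^*)^{(n_s-l_s)/2}$ to $l_s$-particle vectors annihilated by $B_s$. Inserting \eqref{xi} and removing the cutoff, we obtain
\begin{multline}\label{h2}
h_{n,2}=\frac{m'^2}{64}\sum_s\bigg[\frac{Q_s}{\omega_s^4}\Big(E_{n,pp}-\frac{2f_p}fE_{n,p}\Big)-\frac{2n_s+d_s}{\omega_s^5}\,\frac{E_{n,p}^2}f\\
+\Big(\frac{2n_s+d_s}{\omega_s^3}-\frac{d_s}{k_s^3}\Big)\Big(f_{pp}-\frac{f_p^2}f\Big)\bigg].
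\end{multline}
The sum converges absolutely, also at crossings.

To extend the error bound through crossings, we show that $w_1$ and $w_2$ are regular there. The terms of \eqref{v2} other than the first contain at most two pair operators. They lead from $n$ either back to $n$ or to bands whose energies differ from $E_n$ by
\[
\pm2f\omega_s,\qquad\pm2f(\omega_s+\omega_{s'}),\qquad\text{or}\qquad2f(\omega_s-\omega_{s'})\ \text{ with }s\ne s'.
\]
None of these differences ever vanishes. At finite $\kappa$ we can thus solve \eqref{v2} on all of $\R^2$, choosing $\iota^*v_2=-\frac12v_1^*v_1$ to satisfy condition 2). Then $w_1=Uv_1$ and $w_2=U(v_2+\frac i2A\,\partial_pv_1)$ lie in $\Sy$. Condition 3) holds because, by \eqref{v1}, $i\,\iota^*A\,\partial_pv_1$ is a real combination of the $\nu_s^\pm$.

Let $\tilde P(z)$ be the projector onto $n$ and the finitely many bands that meet $n$ somewhere on $I$. By the above, $(\tilde P-P)w_j=0$ for $j=1,2$. For these $j$, \eqref{rec} therefore holds on all of $\R^2$ with $\mathcal R$ replaced by
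\[
\big((r_0-\rho_0)(1-\tilde P)+\tilde P\big)^{-1}(1-\tilde P).
\]
The remaining eigenvalues of $r_0$ keep a uniform distance from $\rho_0$, so this symbol lies in $\Sy$ and converges there as $\kappa\to\infty$. Hence $w_1$ and $w_2$ converge in $\Sy$, and the limits satisfy 1$'$) and 2) through second order everywhere. Now apply \eqref{duh} with $\chi=\vartheta=1$.

\begin{theorem}\label{t:two}
Let $m=m(b)$, and let $n$ be any band, with or without crossings. Then $h_{n,2}$ is given by \eqref{h2}. The operator $W_2=\hat w_0+\ep\hat w_1+\ep^2\hat w_2$ satisfies $W_2^*W_2=1+O(\ep^3)$, and
\[
\big\|e^{-itH}W_2-W_2\,e^{-it(\hat E_n+\ep^2\hat h_{n,2})}\big\|\le C\ep^3(1+|t|)\qquad\text{for all }t\in\R .
\]
\end{theorem}

The correction $\ep^2h_{n,2}$ accumulates a phase of order one at $t\sim\ep^{-2}$, when the error is still $O(\ep)$. Away from crossings the same effective Hamiltonian obeys \eqref{err} with $N=3$, since $h_{n,3}=0$.

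Let us compare \eqref{h2} with equations (31)--(34) of \cite{III}. In the occupation number basis the diagonal elements of $Q_s$ are $\sum_{|k|=k_s}(n_k^2+n_k+1)$, and the diagonal of \eqref{h2} reproduces the three terms found there. There are two differences. One is the subtraction $d_s/k_s^3$, which makes the last term finite. The other is that $Q_s$ contains the pair exchange operators $a_k^{*2}a_{k'}^2$ with $k\neq k'$ in the same shell. These are absent from \cite{III}, although they are of the same order in $\ep$ and do not vanish with $\sigma$. For two quanta in one shell, $B_s^*B_s$ has eigenvalues $2d_s\ge12$ and $0$, whereas its diagonal elements are $2$ and $0$. The labels that decouple the dynamics are $(n_s,l_s)$.

\subsection{Construction of an Exact Effective Hamiltonian}

Beyond second order, transitions between crossing bands can no longer be excluded in this way. We therefore keep finitely many bands together. The highest of them may still cross bands that were left out, but only at high energy, where we are free to change $H$.

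Fix an energy $\En$. Let $\Fo_\En$ be the sum of the finitely many $\Fo_n$ with $\inf E_n\le\En+2$, which we assume to be non-zero. Let $\iota$ be its inclusion in $\Fo$, and put $w_0=U_\infty(m)\iota$ and $P=w_0w_0^*$. Both lie in $\Sy$.

Choose a smooth non-decreasing function $\varphi$ with $\varphi(x)=x$ for $x\le\En$ and $\varphi(x)=\En+1$ for $x\ge\En+2$. Choose a smooth real $\theta$ that vanishes for $x\le\En+1$ and equals one for $x\ge\En+2$. Define
\[
\tilde H=\varphi(H)+\theta(H)(1-\hat P)^2\theta(H).
\]
On the spectral subspace $H\le\En$ this equals $H$. On the orthogonal complement $\langle\psi,\tilde H\psi\rangle>\En\|\psi\|^2$ for $\psi\ne0$. So $H$ and $\tilde H$ have the same spectral subspace for $(-\infty,\En]$, and they agree on it.

The operators $\varphi(H)$ and $\theta(H)$ are smooth functions of $R_\infty$. By Theorem \ref{t:ren} and (C3), $\tilde H$ is admissible, with principal symbol $\varphi(h)+1-P$. This symbol is at most $\En+1$ on the range of $P$, and it equals $\En+2$ on the complement. By (C2), $\tilde H$ has no spectrum in $[\En+\frac43,\En+\frac53]$. Its spectral projector $\Pi$ below this gap is a smooth function of $\tilde H$, hence admissible with principal symbol $P$. Put
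\[
W=\Pi\hat w_0\,(\hat w_0^*\Pi\hat w_0)^{-1/2},\qquad H_\En=W^*\tilde HW .
\]
Since $\hat w_0^*\Pi\hat w_0=1+O(\ep)$, $W$ is an admissible isometry into the range of $\Pi$. The difference $\Pi-WW^*$ is a projector of norm $O(\ep)$, so it is zero. Therefore $\tilde HW=WH_\En$ exactly.

\begin{theorem}\label{t:exact}
Fix $\En$ and let $\ep$ be small. Then $H_\En$ is an admissible self-adjoint operator on $L^2(\R;\Fo_\En)$, with principal symbol $\bigoplus_n\varphi(E_n)$. The isometry $W$ gives a unitary equivalence between the parts of $H_\En$ and $H$ with spectrum in $(-\infty,\En]$. In particular, every state $\psi$ in the spectral subspace $H\le\En$ evolves as
\[
e^{-itH}\psi=We^{-itH_\En}W^*\psi\qquad\text{for all }t\in\R .
\]
Replacing $W$ and $H_\En$ by their expansions to order $N$ changes the right hand side by at most $C_N\ep^{N+1}(1+|t|)\|\psi\|$.
\end{theorem}

\section{Conclusion and Outlook}

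After one renormalisation, the deparametrised model has a self-adjoint Hamiltonian with all its field modes present, and SAPT gives an asymptotic expansion of its dynamics to every order. The second order result of \cite{III} has to be completed by the pair exchange in \eqref{Q} and by the subtraction in \eqref{h2}. It is then a controlled approximation for every band.

As in any renormalisation, a finite multiple of $\Xi$ may be added to $H$. The divergence itself is an effect of the Weyl ordering: for the ordering $\hat E+\hat f^{1/2}K(\hat m)\hat f^{1/2}$, the proof of Theorem \ref{t:ren}(a,b) goes through with $M=\hat m$ and $Y_\kappa=\hat E$, and no counterterm is needed. Apart from Theorem \ref{t:two}, the theorems allow $m$ to depend on the momentum and to be negative, provided that it stays above $-k_1^2$. In that range they apply without the change of variables that was introduced in \cite{I,III} to make the mass squared positive.

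The results have limits. We have taken the symbol \eqref{symbol} as given and have not estimated the terms neglected in its classical derivation. The series are asymptotic, and we make no claim that they converge. The constants depend on $L$, on the band or energy, and on the chosen region of phase space. In particular, nothing is proved about passage through $b=0$.

A natural next step is the constrained theory of \cite{IV}. There the scalar and tensor modes have mass operators that do not commute with each other, so the Cauchy formula \eqref{cauchy} would have to be replaced by an estimate for several non-commuting arguments.

\end{document}
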